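\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{result}{Result}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\1}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}

\title{Optimal Rare-Event Estimation from Data for Monotone Systems and Multiple Jump Events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many observations are needed to estimate a rare-event probability when the input laws of a stochastic system are unknown. For systems that are monotone in their inputs, one distribution-free confidence set is nearly optimal for every input law, light- or heavy-tailed, and for every event, however rare. It needs at most a logarithmic factor more data than any valid procedure tailored to the instance, and only a constant factor more at high confidence. The order of its radius cannot be improved. For multiple jump events of regularly varying compound Poisson processes, monotone or not, we find the exact threshold for consistent estimation. It does not depend on the number of big jumps, and above it importance sampling from the data is strongly efficient. Certifying an upper bound can require much more data, and is governed by a knapsack problem with capped tail indices. We apply the results to reinsurance, to light-tailed sums and to a fluid network.
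\end{abstract}

\section{Introduction}

This paper studies rare events in stochastic systems whose input distributions are unknown and can only be observed. We ask how many observations are needed to estimate the probability of such an event with small relative error, how many are needed to certify it with a confidence bound, and whether the estimate can still be simulated efficiently. These questions matter most for heavy-tailed systems, where the event is driven by the part of the input law about which the data say least.

Our starting point is the sampler of Chen, Blanchet, Rhee and Zwart \cite{CBRZ}. Let $\bar X_n$ be a scaled and centered compound Poisson process with regularly varying jump size $W$. For a large class of sets $A$, it is shown in \cite{RBZ} that
\[
\P(\bar X_n\in A)=\Theta\big((n\P(W>n))^{l^*}\big),
\]
where $l^*$ is the number of big jumps needed to reach $A$. The sampler of \cite{CBRZ} estimates this probability with bounded relative error. Like other importance samplers, it requires the exact law of $W$. We show that $m$ independent copies of $W$ can replace this knowledge if and only if
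\[
m\,\P(W>n)\to\infty .
\]
Thus an event that takes ten big jumps has the same data threshold as an event that takes one. This result is accompanied by a finite-sample theory which makes no assumption on the tails.

We first review earlier work. Nonparametric estimators of ruin probabilities at a fixed capital go back to Frees \cite{Frees} and Hipp \cite{Hipp}. Wood \cite{Wood} describes how the bootstrap breaks down in the tail of a subexponential sample mean. Closest to our question are Huang, Lam and Liu \cite{HLL}, who ask how much data is needed to estimate $\P(S_n>nb)$ for a random walk $S_n$. They prove theorems about truncated input laws, and derive from them sample size guidelines that they describe as not fully rigorous. We are not aware of earlier matching upper and lower bounds for this question.

Our benchmark is the Hellinger modulus of continuity of Donoho and Liu \cite{DL}. It gives a lower bound for every estimation problem, but is not always attainable; see \cite{CV}. Here the target is a highly nonlinear function of the input law, and the empirical law is at maximal Hellinger distance from every continuous law. The way around this is to combine the Hellinger distance with the stochastic order. That idea comes from the theory of learning auctions \cite{GHZ,GHTZ}; see also \cite{HG}. There it is implemented by a confidence band and used for additive errors, with a squared radius of order $\log m\cdot\log(m/\delta)/m$ at confidence $1-\delta$. We replace the band by a convex minorant and obtain the optimal order $\log(m/\delta)/m$. The resulting confidence set is related to empirical likelihood \cite{Owen} and to divergence-based robust optimization \cite{VEK}.

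The contributions are the following.
\begin{itemize}
\item We construct one confidence set that is optimal, up to a logarithmic factor in the sample size, for all input laws and all monotone systems (Theorems \ref{T1} and \ref{T2}). Its radius has the best possible order (Theorem \ref{T3}).
\item For multiple jump events we give a necessary and sufficient condition for consistent estimation, and prove that the sampler of \cite{CBRZ}, run on the data, remains strongly efficient (Theorem \ref{T4}). We also find the sample size exponents for certification (Theorem \ref{T5}).
\item For arbitrary events of $n$ inputs, a U-statistic estimates the probability from $O(n)$ times the data that any method needs to certify it (Theorem \ref{T6}).
\item For light-tailed sums we find the exact sample size exponent (Proposition \ref{Plight}). In a fluid network, certification needs the most data at a station whose big jobs play no part in the most likely overflow.
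\end{itemize}
Our efficient algorithm concerns multiple jump events. For a general monotone system the optimality is statistical, and we make no claim about the cost of computing the bounds.

Section \ref{S2} collects notation and background, and Section \ref{S3} states the main results. Sections \ref{S4}--\ref{S6} treat the applications. The proofs are in Section \ref{S7}.

\section{Notations and preliminaries}\label{S2}

\subsection{Notations}
For a law $P$ on the line let $\bar P(x)=P(x,\infty)$, and write $P\preceq Q$ if $\bar P\le\bar Q$. The system has $d$ independent input sources. Source $j$ has an unknown law $F_j$ on a known interval, such as $\R$ or $[0,\infty)$. We observe $m_j$ independent draws from $F_j$, with empirical law $\hat F_j$. We write $F=(F_1,\dots,F_d)$, and order such tuples componentwise.

A functional $\theta$ assigns a number to every tuple $G$ of laws on these intervals. It is \emph{monotone} if $G\preceq G'$ implies $\theta(G)\le\theta(G')$. The main example is the probability of an event that is increasing in each input, over a finite, random or infinite horizon. This includes ruin probabilities, delay tails in first-come first-served multi-server queues, and overflow probabilities in fluid networks. (Interarrival times enter with a minus sign.) An \emph{upper confidence bound of level} $\delta$ is a possibly randomized statistic $T$ such that $\P_G(T<\theta(G))\le\delta$ for every $G$. Lower confidence bounds are defined likewise.

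Let $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$, and put
\[
D(G,G')^2=\sum_{j=1}^d m_jH^2(G_j,G_j'),\qquad \cB(G,\rho)=\{G':D(G,G')\le\rho\}.
\]
The \emph{order hull} $[\cB]$ of a set $\cB$ consists of all $G$ such that $G'\preceq G\preceq G''$ for some $G',G''\in\cB$.

Let $\D^d$ be the space of c\`adl\`ag paths $[0,1]\to\R^d$ with its usual $\sigma$-field. Distances, interiors $A^\circ$, closures $A^-$ and boundaries $\partial A$ refer to the uniform norm. For $l\in\mathbb Z_+^d$, let $\D_l$ be the set of step functions that start at $0$ and whose $j$th coordinate has exactly $l_j$ jumps, all upward.

\subsection{Preliminaries}
We use the following standard facts.

\begin{result}\label{R1}
$H$ is a metric and does not increase when a Markov kernel is applied to both arguments. For all laws $P,Q$ and all measurable $S$,
\[
H^2\le \mathrm{KL}(P\|Q),\qquad \tfrac12H^2\le d_{TV}\le H,\qquad \big|\sqrt{P(S)}-\sqrt{Q(S)}\big|\le H .
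\]
The affinity $1-H^2/2$ is multiplicative over products, and it is at most $\sqrt{P(S)}+\sqrt{Q(S^c)}$.
\end{result}

\begin{result}[Quantile coupling]\label{R2}
If $P\preceq Q$, there is a Markov kernel $\mathcal K$ with $P\mathcal K=Q$ and $\mathcal K(x,[x,\infty))=1$ for every $x$. Likewise there is a kernel that takes $Q$ to $P$ and never moves a point upward.
\end{result}

\section{Main results}\label{S3}

\subsection{Monotone systems}
Fix $\delta\in(0,1)$ and define
\begin{equation}\label{eR}
R=2\log\frac2\delta+2\sum_{j=1}^d\log(2m_j+2),\qquad \cC=\big[\cB(\hat F,\sqrt R)\big].
\end{equation}
For any functional $\theta$, let $\theta^-=\inf_{\cC}\theta$ and $\theta^+=\sup_{\cC}\theta$. There is nothing to tune.

\begin{thm}\label{T1}
For every $F$ and all sample sizes, on an event of probability at least $1-\delta$,
\[
F\in\cC\subseteq\big[\cB(F,2\sqrt R)\big].
\]
On this event $\theta^-\le\theta(F)\le\theta^+$ for every functional $\theta$, and for every monotone $\theta$,
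\[
\inf_{\cB(F,2\sqrt R)}\theta\ \le\ \theta^-\ \le\ \theta(\hat F)\ \le\ \theta^+\ \le\ \sup_{\cB(F,2\sqrt R)}\theta .
\]
\end{thm}

The theorem contains no additive error term, so it is informative for probabilities of any size. To compare it with other procedures, let $m_1=\dots=m_d=m$. For $t>\theta(F)$ put
\[
r=\inf\Big\{\sum_j H^2(F_j,G_j):\ \theta(G)>t\Big\}.
\]
We say that an upper confidence bound $T$ of level $\delta$ \emph{certifies $t$ at $F$} if $\P_F(T\le t)\ge1-\delta$. The bound may be designed with knowledge of $F$, $\theta$ and $t$, provided that it is valid for all laws.

\begin{thm}\label{T2}
Let $\theta$ be monotone, $0<r<1$ and $\delta\le1/8$. No upper confidence bound certifies $t$ at $F$ unless
\[
m\ge\frac1{2r}\log\frac1{4\delta}.
\]
The bound $\theta^+$ does so whenever
\[
m\ge\frac{100}{r}\Big(d\log\frac{2d}r+\log\frac1\delta\Big).
\]
The same statements hold for lower bounds and $\theta^-$, with $t<\theta(F)$ and with $\theta(G)<t$ in the definition of $r$.
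\end{thm}

Taking $t=(1\pm\varepsilon)\theta(F)$ gives the sample size for relative error $\varepsilon$, from either side. If $\delta\le(r/2d)^d$, the two bounds agree up to a universal constant. For fixed $\delta$ they differ by a logarithm, and the next theorem shows that no other construction avoids it.

\begin{thm}\label{T3}
There is $c>0$ such that for every large $m$ there is an increasing event $A\subset\R^{m^2}$ with the following property. Let $\theta(G)=G^{\otimes m^2}(A)$. For every upper confidence bound $T$ of level $1/10$ based on $m$ observations, there is a law $F$ such that
\[
\sup\{\theta(G):mH^2(F,G)\le c\log m\}\le\tfrac1{10}\quad\text{and}\quad \P_F\big(T\ge\tfrac9{10}\big)\ge\tfrac45 .
\]
\end{thm}

\begin{rmk}
Theorem \ref{T1} holds for all functionals at once, so the design of the system may be chosen after seeing the data. Using the level $\delta/(m(m+1))$ at sample size $m$ changes $R$ by a bounded factor. One may then collect data until $\theta^+/\theta^-$ is close to one, without knowing $r$.
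\end{rmk}

\subsection{Multiple jump events}
Let $N_1,\dots,N_d$ be independent Poisson processes with known rates $\lambda_j$. Let the jump sizes $W^{(j)}_k\ge0$ have law $F_j$, where $\bar F_j$ is regularly varying with index $-\beta_j<-1$. Put $\mu_j=\lambda_j\int x\,dF_j$ and
\[
\bar X_n^{(j)}(t)=\frac1n\sum_{k\le N_j(nt)}W^{(j)}_k-\mu_jt,\qquad \theta_n(G)=\P_G(\bar X_n\in A),
\]
where $A\subset\D^d$ is measurable. Under $\P_G$ the jump sizes have laws $G_j$, but $\mu$ is unchanged. Thus $\theta_n$ is the probability of a given event of the uncentered input. The centering only serves to describe that event, and the estimators do not use $\mu$. We do not assume monotonicity in this subsection.

Let $C_l$ be the measure on $\D_l$ under which the sizes and times of the jumps have the measure
\[
\prod_{j=1}^d\frac{\lambda_j^{l_j}}{l_j!}\big(\beta_jx^{-\beta_j-1}dx\,du\big)^{\otimes l_j},\qquad x>0,\ u\in[0,1].
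\]
We read $C_l(A^\circ)$ as an inner measure, and $C_l(A^-)$ and $C_l(\partial A)$ as outer measures. Given $l^*\neq0$ and $\kappa\in(1,\infty)^d$, define
\[
I^*=\sum_j(\beta_j-1)l_j^*,\qquad \cI_\kappa=\Big\{l\ne l^*:\ \sum_j(\kappa_j-1)l_j\le I^*\Big\}.
\]

\begin{assumption}\label{A1}
The set $A$ is bounded away from $\D_l$ for every $l\in\cI_\beta$. Moreover $C_{l^*}(A^\circ)>0$ and $C_{l^*}(\partial A)=0$.
\end{assumption}

This is the assumption of \cite{CBRZ}, stated in the uniform norm, together with a boundary condition. It gives
\begin{equation}\label{easy}
\theta_n(F)\sim C_{l^*}(A)\prod_j\big(n\bar F_j(n)\big)^{l^*_j}=n^{-I^*+o(1)}.
\end{equation}
This asymptotic formula is due to \cite{RBZ}, and is also the case $G=F$ of Lemma \ref{L3} below.

For $\gamma>0$, let $L_j$ be the number of jumps of $\bar X_n^{(j)}$ that exceed $\gamma$, and let $B=\{L\notin\cI_\beta\}$. Fix $w\in(0,1)$. The sampler of \cite{CBRZ}, with $\hat F$ in place of $F$, draws a path from $w\P_{\hat F}+(1-w)\P_{\hat F}(\,\cdot\,|B)$ and returns
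\[
Z_n=\frac{\1\{\bar X_n\in A\}}{w+(1-w)\1_B/\P_{\hat F}(B)}.
\]
Given the data, $Z_n$ is unbiased for $\theta_n(\hat F)$. The $L_j$ are independent Poisson variables, so $\P_{\hat F}(B)$ is explicit, and a path is obtained by resampling the large and the small observations separately.

\begin{thm}\label{T4}
Let Assumption \ref{A1} hold, and let $m_j=m_j(n)\to\infty$ for all $j$.
\begin{enumerate}
\item[(i)] Suppose that $m_j\bar F_j(n)\to\infty$ for every $j$ with $l_j^*>0$. Then $\theta_n(\hat F)/\theta_n(F)\to1$ in probability. For every sufficiently small $\gamma$ there is a constant $C$ such that, with probability tending to one,
\[
\E[Z_n^2\mid\text{data}]\le C\,\theta_n(\hat F)^2 .
\]
\item[(ii)] Suppose that $\liminf m_j\bar F_j(n)<\infty$ for some $j$ with $l_j^*>0$. Then there are laws $G_n$, regularly varying with the same indices, such that no estimator is consistent in relative error under both $F$ and $G_n$.
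\end{enumerate}
\end{thm}

Part (ii) also limits every simulation method, splitting included, that can access $F$ only by drawing from it. For $d=1$, the optimal number of draws is $1/\bar F(n)$, up to a factor that diverges arbitrarily slowly. Crude Monte Carlo uses about $n/\theta_n(F)$ draws.

An upper confidence bound must also exclude big jumps that have not been observed. In effect, this caps each tail index at the exponent of the sample size.

\begin{thm}\label{T5}
Let Assumption \ref{A1} hold. Suppose that $\log m_j/\log n\to\alpha_j\in(1,\infty)$, and put $\kappa_j=\min(\alpha_j,\beta_j)$.
\begin{enumerate}
\item[(i)] Suppose that $m_j\bar F_j(n)/\log n\to\infty$ whenever $l_j^*>0$, and that $A$ is bounded away from $\D_l$ for every $l\in\cI_\kappa$. Then, with $\delta=1/n$, both $\theta_n^-/\theta_n(F)$ and $\theta_n^+/\theta_n(F)$ tend to $1$ in probability.
\item[(ii)] Suppose that $C_l(A^\circ)>0$ for some $l$ with $\sum_j(\kappa_j-1)l_j<I^*$. Then there is $\varepsilon>0$ such that every upper confidence bound $T_n$ of level $\delta$ satisfies
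\[
\P_F\big(T_n\ge n^\varepsilon\theta_n(F)\big)\ge1-\delta-o(1).
\]
\end{enumerate}
\end{thm}

The bounds in (i) are valid for all laws. Regular variation is used only to show that they are tight.

\subsection{Extension to arbitrary events}
Let $F$ be a law on any measurable space $E$, let $A\subset E^n$ be measurable, and let $\theta(G)=G^{\otimes n}(A)$, with $\theta(F)>0$. Let $U$ be the fraction of ordered $n$-tuples of observations, with distinct indices, that lie in $A$. This is Hoeffding's unbiased U-statistic \cite{Hoe}.

\begin{thm}\label{T6}
Let $0<r\le1/n$, and suppose that
\begin{equation}\label{estab}
\theta\big((1-r)F+rQ\big)\le K\theta(F)\quad\text{for every law }Q.
\end{equation}
If $m\ge6n/r$, then
\[
\frac{\operatorname{Var}U}{\theta(F)^2}\le\frac{15Kn}{mr}.
\]
If some upper confidence bound of level $1/4$ certifies $K\theta(F)$ at $F$ from $m_0\ge n$ observations, then \eqref{estab} holds with $r=1/(4m_0)$.
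\end{thm}

\begin{rmk}
Without monotonicity, Theorem \ref{T2} fails by a polynomial factor. Let $n$ be even, let $F$ be uniform on $\{1,\dots,n\}$, and let $A$ be the event that all $n$ inputs differ. Then $\theta(G)/\theta(F)=\prod_i nG(\{i\})$, which is at least $\exp(-3nH^2(F,G))$ when $nH^2\le1/4$. For $t=0.7\,\theta(F)$, the distance $r$ of Theorem \ref{T2} is therefore at least of order $1/n$. However, the laws with masses $(1\pm n^{-1/2})/n$ have $\theta(G)<t$, and telling them from $F$ takes order $n^{3/2}$ observations \cite{Pan}.
\end{rmk}

\section{An application to finite-time ruin probabilities}\label{S4}

\subsection*{Problem settings}
An insurer with capital $na$ retains at most $nb$ of each claim, and has a safety loading $c>0$. We assume that $a/b$ is not an integer. Ruin before time $n$ corresponds to $A=\{\Psi\ge a\}$, where
\[
\Psi(\xi)=\sup_{t\le1}\Big(\xi(t)-\sum_{s\le t}\big(\xi(s)-\xi(s^-)-b\big)^+-ct\Big).
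\]

\subsection*{Regularly varying claims}
If $\zeta\in\D_l$ and $\|\xi-\zeta\|<\rho<b/2$, then $|\Psi(\xi)-\Psi(\zeta)|\le(2l+1)\rho$. Since $\Psi\le lb$ on $\D_l$, the set $A$ is bounded away from $\D_l$ for $l<l^*=\lceil a/b\rceil$. On $\D_{l^*}$ we have $\Psi>a$ when all jumps exceed $b$ and occur early. Also $\{\Psi=a\}$ is a null set, because the jump times have a density. Assumption \ref{A1} therefore holds.

The ruin probability has order $(n\bar F(n))^{\lceil a/b\rceil}$, and can be estimated if and only if $m\bar F(n)\to\infty$. For example, let $\bar F(x)\sim x^{-2}$ and $a/b=9.5$. The probability has order $n^{-10}$. It is estimated from slightly more than $n^2$ claims, and certified from slightly more than $n^2\log n$.

\subsection*{Arbitrary claims}
In discrete time the same phenomenon holds for every law. Let $A\subset\R^n$ be increasing, let $\theta(G)=G^{\otimes n}(A)$, and let $\theta_u(G)$ be the probability of $A$ when all inputs are capped at $u$.

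\begin{prop}\label{Pcap}
Let $q=F[u,\infty)>0$ and $0<\varepsilon\le1$. If $H(F,G)\le\varepsilon\sqrt q/(4n)$, then $|\theta_u(G)-\theta_u(F)|\le\varepsilon\,\theta_u(F)$.
\end{prop}

Under reinsurance, $\theta=\theta_u$ with $u=nb$. By Theorem \ref{T1},
\[
m=O\Big(\frac{n^2}{\varepsilon^2q}\log\frac{2n}{\varepsilon q\delta}\Big)
\]
claims certify the ruin probability from both sides with relative error $\varepsilon$, whatever the capital.

For a general increasing event, $\theta\ge\theta_u$, so the same sample size gives $\theta^-\ge(1-\varepsilon)\theta_u(F)$. Conversely, capping moves $F$ by at most $2\bar F(u)$ in $H^2$. By Theorem \ref{T2}, certifying a lower bound above $\theta_u(F)$ takes at least order $1/\bar F(u)$ observations. Up to a factor $n^2$ and a logarithm, the data requirement is thus set by the largest single input that the event needs.

\section{An application to light-tailed sums}\label{S5}

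\subsection*{Problem settings}
Let $\theta_n(G)=\P_G(X_1+\dots+X_n\ge nb)$. Suppose that $F$ is nondegenerate and that $-x^{-1}\log\bar F(x)\to\tau_\infty\in(0,\infty]$ as $x\to\infty$. Let $\psi(s)=\log\int e^{sx}dF$, and suppose that $\psi'(\tau)=b$ for some $\tau\in(0,\tau_\infty)$. Then $\theta_n(F)$ is exponentially small. Put
\[
p_*=\max\Big\{2,\ \frac{\tau_\infty}{\tau_\infty-\tau}\Big\},\qquad\text{with $p_*=2$ if $\tau_\infty=\infty$.}
\]

\subsection*{Sample size}
\begin{prop}\label{Plight}
If $m\ge n^p$ with $p>p_*$, and $\delta=1/n$, then $\theta_n^-/\theta_n(F)\to1$ in probability. If $m\le n^p$ with $p<p_*$, there are laws $G_n$ such that $\theta_n(G_n)/\theta_n(F)\to0$ and $d_{TV}(F^{\otimes m},G_n^{\otimes m})\to0$.
\end{prop}

For standard exponential increments, $p_*=\max(2,b)$. This confirms the exponent $b$ in the guideline of \cite{HLL} when $b\ge2$, and shows that it is too small when $1<b<2$. For Gaussian increments, $p_*=2$, whereas the guideline there is superpolynomial.

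\section{An application to queueing networks}\label{S6}

\subsection*{Problem settings}
Consider the three-station fluid network of \cite[Example 1]{CBRZ}, started empty. Work arrives as compound Poisson input at mean rates $(0.8,0.8,1)$, and is served at rates $(1,1,2.5)$. Stations 1 and 2 each send a fraction $0.1$ of their output to each other, and a fraction $0.8$ to station 3. The event is that the content of station 3 at time $n$ is at least $na$, where $0.02<a<0.1$. We assume that $\beta_3>\beta_1+\beta_2-1$.

\subsection*{Large deviations results}
The scaled content is a Lipschitz function of $\bar X_n$ in the uniform norm \cite[Chapter 14]{Whitt}. If only station 1 receives big jobs, station 2 emits at rate at most $0.9$. The content of station 3 then grows at rate at most $1+0.8\cdot1.9-2.5=0.02$. Hence $A$ is bounded away from $\D_{(k,0,0)}$, and by symmetry from $\D_{(0,k,0)}$, for every $k$.

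Large early jobs at both stations give the growth rate $0.1$, so $C_{(1,1,0)}(A^\circ)>0$. One large job at station 3 also suffices, so $C_{(0,0,1)}(A^\circ)>0$. The boundary of $A$ lies in a level set of the content, which is null for all but countably many $a$. For all other $a$, Assumption \ref{A1} holds with $l^*=(1,1,0)$.

\subsection*{Sample sizes}
By Theorem \ref{T4}, estimation requires $m_1\bar F_1(n)\to\infty$ and $m_2\bar F_2(n)\to\infty$, while $m_3$ may diverge arbitrarily slowly. By Theorem \ref{T5}, the confidence bounds are asymptotically exact if
\[
\alpha_1>\beta_1,\qquad\alpha_2>\beta_2,\qquad\alpha_3>\beta_1+\beta_2-1 .
\]
If any of these inequalities is strictly reversed, every valid upper bound is too large by a power of $n$. For $\beta=(2.5,2.3,4)$ the critical sample sizes are $n^{2.5}$, $n^{2.3}$ and $n^{3.8}$. Certification needs the most data at station 3, although no big job arrives there in the most likely overflow.

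\section{Proofs}\label{S7}

The key to Theorem \ref{T1} is the following lemma. Its proof uses Sparre Andersen's description of the convex minorant of a random walk \cite{SA}, which was applied to likelihood ratio statistics in \cite{GP}. We include the argument.

\begin{lemma}\label{L1}
Let $\hat P$ be the empirical law of $m$ draws from a law $P$ on an interval. There is a random law $P''\succeq P$ on that interval such that
\[
\E\exp\big(mH^2(\hat P,P'')/2\big)\le2m+2 .
\]
The same holds for some $P'\preceq P$.
\end{lemma}

\begin{proof}
The quantile function of $P$ preserves the order, and applying it does not increase $H$. So we may take $P$ uniform on $(0,1)$. Write the order statistics as $U_{(i)}=S_i/S_{m+1}$, where $S_i=e_1+\dots+e_i$ and the $e_i$ are independent standard exponentials.

Let $s_1\le\dots\le s_m$ be the successive slopes of the greatest convex minorant of the points $(i,S_i)$, $0\le i\le m$. They are positive, and $s_1+\dots+s_k\le S_k$, with equality for $k=m$. Let $P''$ put mass $s_i/S_{m+1}$ at $U_{(i)}$ for $i\le m$, and agree with $P$ on $(U_{(m)},1)$. Its distribution function lies below that of $P$, so $P''\succeq P$. With $\varphi(s)=s-1-\log s$, and using $\log x\le x-1$,
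\[
mH^2(\hat P,P'')\le m\,\mathrm{KL}(\hat P\|P'')=m\log\frac{S_{m+1}}m-\sum_{i=1}^m\log s_i\le e_{m+1}+\Phi,
\]
where $\Phi=\sum_{i\le m}\varphi(s_i)$. The variable $e_{m+1}$ is independent of $\Phi$, and $\E e^{e_{m+1}/2}=2$. It remains to show that $\E e^{\Phi/2}\le m+1$.

Cut the walk into consecutive blocks of lengths $k_1,\dots,k_p$. Almost surely, these are the faces of the minorant exactly when each block stays above its chord and the block means increase. Exactly one cyclic shift of a block stays above its chord. Given the block sums, the first condition therefore has probability $\prod_i1/k_i$. When we sum over $(k_1,\dots,k_p)$, the second condition contributes a factor $1/p!$ by symmetry. Hence
\[
\E e^{\Phi/2}=\sum_{p\ge1}\frac1{p!}\sum_{k_1+\dots+k_p=m}\ \prod_{i=1}^p\frac{a_{k_i}}{k_i},\qquad a_k=\E e^{k\varphi(S_k/k)/2}.
\]
A gamma integral and Stirling's bounds give
\[
a_k=\Big(\frac{2k}e\Big)^{k/2}\frac{\Gamma(k/2)}{\Gamma(k)}\le\sqrt2\,e^{1/(6k)}\le2 .
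\]
So $\E e^{\Phi/2}$ is at most the coefficient of $z^m$ in $\exp(2\sum_kz^k/k)=(1-z)^{-2}$, which is $m+1$. The law $P'$ is obtained by reflection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Apply Lemma \ref{L1} independently to each source. This gives $F'\preceq F\preceq F''$, and by Markov's inequality
\[
\P\big(D(\hat F,F'')^2>R\big)\le e^{-R/2}\prod_j(2m_j+2)=\delta/2 .
\]
The same bound holds for $F'$. With probability at least $1-\delta$, both $F'$ and $F''$ lie in $\cB(\hat F,\sqrt R)$, and then $F\in\cC$.

On this event let $G\in\cC$, and choose $G''\succeq G$ with $D(G'',\hat F)\le\sqrt R$. Then $D(G'',F')\le2\sqrt R$. By Result \ref{R2} there are upward kernels $\mathcal K=(\mathcal K_1,\dots,\mathcal K_d)$ with $F'\mathcal K=F$. Thus
\[
G\preceq G''\preceq G''\mathcal K,\qquad D(G''\mathcal K,F)\le D(G'',F')\le2\sqrt R .
\]
Downward kernels taking $F''$ to $F$ give in the same way an element of $\cB(F,2\sqrt R)$ below $G$. This proves the inclusion. The inequalities for $\theta$ follow, since $\hat F\in\cC$.
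\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $T$ certifies $t$ at $F$. Let $\theta(G)>t$ and $h=\sum_jH^2(F_j,G_j)<1$. Then $\P_G(T\le t)\le\delta$ and $\P_F(T>t)\le\delta$. By Result \ref{R1} and the inequality $1-x/2\ge e^{-x}$ on $[0,1]$,
\[
e^{-mh}\le\prod_j\big(1-H^2(F_j,G_j)/2\big)^m\le2\sqrt\delta .
\]
Letting $h\downarrow r$ gives the lower bound.

By Theorem \ref{T1}, $\theta^+$ certifies $t$ if $mr>4R$. Put $y=d\log(2d/r)+\log(1/\delta)$ and $m=xy/r$ with $x\ge100$. Then $\log(2m+2)\le\log(2x)+2y/d$. Since $d\log2\le y$ and $\log(2/\delta)\le y$,
\[
4R\le\big(24+12\log(2x)\big)y<xy=mr .
\]
For lower bounds, change the signs of $\theta$ and of the inputs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $K=\lfloor\frac14\log_2m\rfloor$ and $a=1/20$. For $\sigma\in\{0,1\}^K$, let $F_\sigma$ be the law on $\{0,\dots,K\}$ with
\[
F_\sigma[k,\infty)=4^{-k}+a\sigma_k2^{-k}m^{-1/2},\qquad1\le k\le K .
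\]
Write $F_0$ for the case $\sigma=0$. The mass of $F_0$ at $k$ is at least $\frac34 4^{-k}$, and that of $F_\sigma$ differs from it by at most $a2^{-k}m^{-1/2}$. So $F_\sigma$ is a probability law, and $\chi^2(F_\sigma\|F_0)\le3a^2K/m$.

\emph{Two indistinguishable families.} Draw two lists $\Sigma_0,\Sigma_1$, each of $M=\lceil e^{K/100}\rceil$ independent uniform elements of $\{0,1\}^K$. Let $P_i$ be the average of $F_\sigma^{\otimes m}$ over $\Sigma_i$, and let $P_*$ be the average over all $\sigma$. Take densities with respect to $F_0^{\otimes m}$ and apply the Cauchy--Schwarz inequality, as in the soft covering argument of information theory. This gives
\[
\E\,d_{TV}(P_i,P_*)\le\tfrac12\big(e^{3a^2K}/M\big)^{1/2}\to0 .
\]
For $\sigma\in\Sigma_0$ and $\sigma'\in\Sigma_1$, let $S(\sigma,\sigma')=\{k:\sigma_k=0,\ \sigma_k'=1\}$. By Hoeffding's inequality, this set has fewer than $K/8$ elements with probability at most $e^{-K/32}$. Moreover $M^2e^{-K/32}\to0$. For large $m$ we may therefore fix lists with $d_{TV}(P_0,P_1)\le1/10$ and $|S(\sigma,\sigma')|\ge K/8$ for all such pairs.

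\emph{The event.} Let $n=m^2$ and $\eta_k=a2^{-k}/(4\sqrt m)$. Let $A$ be the set of $x\in\R^n$ such that, for some $\sigma'\in\Sigma_1$,
\[
n^{-1}\#\{i:x_i\ge k\}\ge F_{\sigma'}[k,\infty)-\eta_k\quad\text{for all }1\le k\le K .
\]
This set is increasing. Under any law $G$, Chebyshev's inequality shows that all $K$ frequencies are within $\eta_k$ of their means, except with probability $\sum_k1/(n\eta_k^2)=O(m^{-1/2})$. For large $m$ this has two consequences. First, $\theta(F_{\sigma'})\ge9/10$ for all $\sigma'\in\Sigma_1$. Second, if $\theta(G)>1/10$, then for some $\sigma'\in\Sigma_1$ we have $G[k,\infty)\ge F_{\sigma'}[k,\infty)-2\eta_k$ for all $k$.

\emph{Separation.} Take such $G$ and $\sigma'$, and any $\sigma\in\Sigma_0$. Put $f=\sum_{k\in S(\sigma,\sigma')}2^k\1_{[k,\infty)}$. Then
\[
\int f\,d(G-F_\sigma)\ge\frac{aK}{16\sqrt m},\qquad\int f^2dF_\sigma\le8K,\qquad0\le f\le2m^{1/4}.
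\]
With $v=\sqrt{dG}-\sqrt{dF_\sigma}$ we have $d(G-F_\sigma)=2v\sqrt{dF_\sigma}+v^2$. Writing $H=H(F_\sigma,G)$, we obtain
\[
\frac{aK}{16\sqrt m}\le2\sqrt{8K}\,H+2m^{1/4}H^2 .
\]
This forces $mH^2>c\log m$ for a universal $c>0$. Hence every $F_\sigma$ with $\sigma\in\Sigma_0$ satisfies the first inequality of the theorem.

Finally, validity of $T$ gives $P_1(T\ge9/10)\ge9/10$. So $P_0(T\ge9/10)\ge4/5$, and some $\sigma\in\Sigma_0$ satisfies the second inequality.
\end{proof}

For multiple jump events we need a version of \eqref{easy} in which the law depends on $n$. Fix $\gamma\in(0,1]$ and write $\bar X_n=V+V'$, where $V\in\D_L$ consists of the jumps that exceed $\gamma$. The processes $V$ and $V'$ are independent, and $L_j$ is Poisson with mean $\lambda_jn\bar G_j(\gamma n)$. Let $C_l^\gamma$ be the probability measure obtained by conditioning $C_l$ on all jumps exceeding $\gamma$. We consider laws $G=G_n$ such that, for some $c\in(0,1)$ and all $j$,
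\begin{equation}\label{ebulk}
\int_0^n|\bar G_j-\bar F_j|\,dx\to0,\qquad\int_0^nx\bar G_j(x)\,dx=O(n^{1-c}).
\end{equation}
The second condition implies $n\bar G_j(\gamma n)\to0$. If $c<\beta_j-1$, regular variation gives $\int_0^nx\bar F_j\,dx=o(n^{1-c})$.

\begin{lemma}\label{L2}
Assume \eqref{ebulk}.
\begin{enumerate}
\item[(a)] For each $y>0$, $\P_G(\|V'\|\ge y)=O(n^{-cy/(2\gamma)})$.
\item[(b)] Suppose that $\bar G_j(xn)/\bar G_j(\gamma n)\to(x/\gamma)^{-\beta_j}$ for all $x\ge\gamma$ and all $j$ with $l_j>0$. Then all limit points of $\P_G(\bar X_n\in A\mid L=l)$ lie in $[C_l^\gamma(A^\circ),C_l^\gamma(A^-)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $j$th coordinate of $V'$ has drift
\[
\lambda_j\Big(\int_0^{\gamma n}\bar G_j\,dx-\gamma n\bar G_j(\gamma n)\Big)-\mu_j,
\]
which tends to $0$. Its centered part $Y$ is a martingale with jumps in $[0,\gamma]$, and $Y(1)$ has variance
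\[
v\le\frac{2\lambda_j}n\int_0^nx\bar G_j\,dx=O(n^{-c}).
\]
For $s=\pm(c/\gamma)\log n$ we have $\E e^{sY(1)}\le\exp(ve^{|s|\gamma}/\gamma^2)=O(1)$. Doob's inequality gives $\P(\|Y\|\ge y/2)=O(n^{-cy/(2\gamma)})$, which proves (a).

Given $L=l$, the jump times of $V$ are uniform, and its jump sizes converge weakly to independent Pareto variables on $(\gamma,\infty)$. Couple the processes so that the times are fixed and the sizes converge almost surely. By (a), $\bar X_n$ then converges in norm, in probability, to a path with law $C_l^\gamma$. This proves (b).
\end{proof}

\begin{lemma}\label{L3}
Let Assumption \ref{A1} hold and fix $c\in(0,1)$. Let $1<\kappa_j\le\beta_j$, with equality when $l_j^*>0$. Suppose that $A$ is bounded away from $\D_l$ for all $l\in\cI_\kappa$. Then the following holds for every sufficiently small $\gamma$. Suppose that $G=G_n$ satisfies \eqref{ebulk} and
\begin{align}
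\bar G_j(\gamma n)&\le n^{-\kappa_j+o(1)}&&\text{for all }j,\label{etail}\\
\bar G_j(xn)/\bar F_j(n)&\to s_jx^{-\beta_j}&&\text{for all }x\ge\gamma,\text{ when }l_j^*>0,\label{elim}
\end{align}
with constants $s_j>0$. Then
\[
\theta_n(G)\sim C_{l^*}(A)\prod_{j:\,l_j^*>0}\big(s_jn\bar F_j(n)\big)^{l_j^*}.
\]
Moreover,
\[
\frac{\P_G(L\notin\cI_\kappa)}{\theta_n(G)}\to\frac1{C_{l^*}^\gamma(A)},\qquad\P_G(\bar X_n\in A,\ L\in\cI_\kappa)=o\big(\theta_n(G)^2\big).
\]
\end{lemma}

\begin{proof}
The set $\cI_\kappa$ is finite, so $A$ is at distance at least some $\rho>0$ from all $\D_l$ with $l\in\cI_\kappa$. Take $\gamma<\min(1,\rho)$ with $c\rho/(2\gamma)>2I^*$. We split according to the value of $L$.

If $L\in\cI_\kappa$ and $\bar X_n\in A$, then $\|V'\|\ge\rho$. By Lemma \ref{L2}(a), this has probability $O(n^{-2I^*-\eta})$ for some $\eta>0$.

The set of $l$ with $\sum_j(\kappa_j-1)l_j>I^*$ has finitely many minimal elements. For each of them, \eqref{etail} gives
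\[
\P_G(L\ge l)\le\prod_j\big(\lambda_jn\bar G_j(\gamma n)\big)^{l_j}=O(n^{-I^*-\eta'})
\]
for some $\eta'>0$.

The only remaining value is $l^*$. By \eqref{elim},
\[
\P_G(L=l^*)\sim C_{l^*}(\text{all jumps exceed }\gamma)\prod_{j:\,l_j^*>0}\big(s_jn\bar F_j(n)\big)^{l_j^*}=n^{-I^*+o(1)}.
\]
By Lemma \ref{L2}(b) and Assumption \ref{A1}, $\P_G(\bar X_n\in A\mid L=l^*)\to C_{l^*}^\gamma(A)$. Removing one jump from a path in $\D_{l^*}$ gives a path in $\D_l$ with $l\in\cI_\kappa$. So all jumps of a path in $A\cap\D_{l^*}$ are at least $\rho>\gamma$. Therefore
\[
C_{l^*}(\text{all jumps exceed }\gamma)\,C_{l^*}^\gamma(A)=C_{l^*}(A)\in(0,\infty).
\]
The three assertions follow by combining the three cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Fix $c<\min(1,\min_j\beta_j-1)$, and take $\gamma$ as in Lemma \ref{L3} with $\kappa=\beta$.

(i) Let $G=\hat F$. We have $\E|\bar G_j(x)-\bar F_j(x)|\le\min(2\bar F_j(x),m_j^{-1/2})$. By dominated convergence, the first integral in \eqref{ebulk} tends to $0$ in mean. Since $\E\bar G_j=\bar F_j$, Markov's inequality shows that, with probability tending to one,
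\[
\int_0^nx\bar G_j\,dx\le n^{1-c}\quad\text{and}\quad\bar G_j(\gamma n)\le\bar F_j(\gamma n)\log n .
\]
If $l_j^*>0$, the ratio $\bar G_j(xn)/\bar F_j(xn)$ has mean $1$ and variance at most $1/(m_j\bar F_j(xn))$, which tends to $0$.

Every subsequence thus has a further subsequence along which, almost surely, \eqref{ebulk}--\eqref{elim} hold with $s_j=1$. (For \eqref{elim}, use $x=\gamma$, rational $x$, and monotonicity in $x$.) The conclusions of Lemma \ref{L3} therefore hold in probability. This gives consistency. It also gives the second moment bound, because
\[
\E[Z_n^2\mid\text{data}]\le\frac{\theta_n(\hat F)\,\P_{\hat F}(B)}{1-w}+\frac{\P_{\hat F}(\bar X_n\in A,\ B^c)}w .
\]

(ii) Let $q=\bar F_j(\gamma n)$. Replace $F_j$ by $G_j=\frac12F_j+\frac12F_j(\,\cdot\,|[0,\gamma n])$, and keep the other laws. Then $0\le\bar F_j-\bar G_j\le q$, and $\bar G_j=\bar F_j/2$ on $[\gamma n,\infty)$. Lemma \ref{L3} gives $\theta_n(G)/\theta_n(F)\to2^{-l_j^*}$. An estimator consistent under both laws would yield a test between them with vanishing errors. By Result \ref{R1}, the affinity of the two data laws would then tend to $0$. But $H^2(F_j,G_j)\le q$, so this affinity is at least $(1-q/2)^{m_j}$, which stays bounded away from $0$ along a subsequence.
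\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Fix $c<\min(1,\min_j\kappa_j-1)$.

(i) The hypothesis forces $\kappa_j=\beta_j$ when $l_j^*>0$. Put $r_j=4R/m_j=O(\log n)/m_j$. By Theorem \ref{T1} and Result \ref{R1}, with probability at least $1-1/n$ every $G\in\cC$ satisfies
\begin{equation}\label{eband}
\Big|\sqrt{\bar G_j(x)}-\sqrt{\bar F_j(x)}\Big|\le\sqrt{r_j}\quad\text{for all $x$ and $j$.}
\end{equation}
Take any sequence $G=G_n$ that satisfies \eqref{eband}. By the Cauchy--Schwarz inequality,
\[
\int_0^n|\bar G_j-\bar F_j|\,dx\le2\Big(nr_j\int_0^\infty\bar F_j\,dx\Big)^{1/2}+nr_j\to0 .
\]
Also $\bar G_j\le2\bar F_j+2r_j$, which gives the rest of \eqref{ebulk} and \eqref{etail}. If $l_j^*>0$, then $r_j=o(\bar F_j(n))$, so \eqref{elim} holds with $s_j=1$. By Lemma \ref{L3}, $\theta_n(G)/\theta_n(F)\to1$. As the sequence was arbitrary, the convergence is uniform over \eqref{eband}.

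(ii) Choose $\gamma\le1$ with $C_l^\gamma(A^\circ)>0$. Put $r_j=1/(m_j\log n)$ and
\[
G_j=(1-r_j)F_j+r_jF_j(\,\cdot\,|(\gamma n,\infty)).
\]
Then $|\bar G_j-\bar F_j|\le r_j$, so \eqref{ebulk} holds. The conditional law above $\gamma n$ is unchanged, and $\bar G_j(\gamma n)=n^{-\kappa_j+o(1)}$. By Lemma \ref{L2}(b) and \eqref{easy},
\[
\theta_n(G)\ge n^{-\sum_j(\kappa_j-1)l_j+o(1)}\ge n^\varepsilon\theta_n(F)
\]
for some $\varepsilon>0$ and all large $n$. We have $\P_G(T_n\ge\theta_n(G))\ge1-\delta$. The laws of the data under $F$ and $G$ are within $\sum_jm_jr_j=d/\log n$ in total variation, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Write $\theta=\theta(F)$. Let $h$ be the symmetrization of $\1_A$, and let $h_k(x_1,\dots,x_k)$ be the integral of $h$ over the other $n-k$ coordinates under $F$. Apply \eqref{estab} with $Q=k^{-1}\sum_{i\le k}\delta_{x_i}$. Keep only the outcomes in which each of the $k$ atoms is drawn once and all other inputs come from $F$. This gives
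\[
K\theta\ge k!\binom nk\Big(\frac rk\Big)^k(1-r)^{n-k}h_k(x_1,\dots,x_k).
\]
Since $(1-r)^{n-k}\ge1/e$ and $k^k\le e^kk!$, we get $\binom nk\sup h_k\le eK\theta(e/r)^k$.

Two independent uniform $n$-subsets of $\{1,\dots,m\}$ share exactly $k$ elements with probability at most $\binom nk(n/m)^k$. Such a pair contributes $\E h_k^2\le\theta\sup h_k$ to $\E U^2$, and a disjoint pair contributes $\theta^2$. Hence
\[
\frac{\operatorname{Var}U}{\theta^2}\le eK\sum_{k\ge1}\Big(\frac{en}{mr}\Big)^k\le\frac{2e^2Kn}{mr}\le\frac{15Kn}{mr}.
\]

For the last statement, let $r=1/(4m_0)$ and $G=(1-r)F+rQ$. The laws of $m_0$ observations from $F$ and $G$ are within $1/4$ in total variation. A certifying bound $T$ therefore has $\P_G(T\le K\theta)\ge1/2$. Since $T$ has level $1/4$, this forces $\theta(G)\le K\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pcap}]
Fix all inputs but one. The set $S$ of values of the remaining input for which the capped vector lies in $A$ is either empty or contains $[u,\infty)$. In the second case $F(S)\ge q$. By Result \ref{R1}, $G(S)/F(S)\in[(1-s)^2,(1+s)^2]$ with $s=\varepsilon/(4n)$. Replacing $F$ by $G$ one input at a time multiplies $\theta_u$ in total by a factor between $(1-s)^{2n}\ge1-\varepsilon$ and $(1+s)^{2n}\le1+\varepsilon$.
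\end{proof}

\begin{proof}[Proof of Proposition \ref{Plight}]
Let $S_k=X_1+\dots+X_k$. Under the tilted law $e^{\tau x-\psi(\tau)}dF$, the increments have mean $b$, positive variance and a finite third moment. By the Berry--Esseen theorem, under this law every unit interval has probability $O(n^{-1/2})$ for $S_{n-1}$. For some fixed $\ell$, the interval $[nb,nb+\ell]$ has probability at least $c_1n^{-1/2}$ for $S_n$. Undoing the tilt gives, for large $n$ and all $x$,
\begin{equation}\label{eBR}
\theta_n(F)\ge c_2n^{-1/2}e^{n\psi(\tau)-\tau nb},\qquad\P_F(S_{n-1}\ge nb-x)\le Ce^{\tau x}\theta_n(F).
\end{equation}

\emph{Sufficiency.} Let $f$ be the density of the absolutely continuous part of $G$ with respect to $F$. We have $\prod_if(X_i)\ge1-\sum_i(1-f(X_i))^+$. With \eqref{eBR}, this gives
\[
\frac{\theta_n(G)}{\theta_n(F)}\ge1-Cn\int(1-f)^+e^{\tau x}\,dF .
\]
Choose $p'\in(p_*,p)$. Then $\tau p'/(p'-1)<\tau_\infty$ and $((1-f)^+)^{p'}\le4(1-\sqrt f)^2$. By H\"older's inequality, the integral is $O(H(F,G)^{2/p'})$. On $\cB(F,2\sqrt R)$ we have $H^2\le4R/m=o(n^{-p'})$. So the infimum of $\theta_n$ over this ball is $(1-o(1))\theta_n(F)$, and Theorem \ref{T1} applies.

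\emph{Necessity.} Fix a small $\eta>0$. By Chernoff's bound and \eqref{eBR}, $\theta_n(G)/\theta_n(F)\to0$ provided that
\begin{equation}\label{emgf}
\int e^{\tau x}\,dG\le e^{\psi(\tau)}\big(1-n^{-1+\eta/2}\big)\quad\text{for large }n.
\end{equation}
It suffices to find such $G$ with $mH^2(F,G)\to0$.

If $p<2$, choose a half-line $S=(-\infty,x_0]$ with $0<F(S)<1$, and let $dG/dF=1+n^{-1+\eta}(\1_S-F(S))$. Since $\int(\1_S-F(S))e^{\tau x}dF<0$, \eqref{emgf} holds. Also $H^2\le n^{-2+2\eta}$.

Otherwise $\tau_\infty<\infty$ and $p<\tau_\infty/(\tau_\infty-\tau)$. Let $G=F(\,\cdot\,|(-\infty,u])$ with $u=(1-\eta)\log n/(\tau_\infty-\tau)$. Truncation lowers the integral in \eqref{emgf} by at least $e^{\tau u}\bar F(u)=n^{-1+\eta+o(1)}$. Normalization raises it by $O(\bar F(u))$, which is of smaller order. So \eqref{emgf} holds, and
\[
H^2\le2\bar F(u)=n^{-(1-\eta)\tau_\infty/(\tau_\infty-\tau)+o(1)}.
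\]
In both cases $mH^2\to0$ when $\eta$ is small enough.
\end{proof}

\end{document}
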